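\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[A short proof of the GPWIC for Alternating and Symmetric Groups]{A short proof of the Generalized Purely Wild Inertia Conjecture for products of Alternating and Symmetric Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Das's theorem that the Generalized Purely Wild Inertia Conjecture holds for products of simple Alternating groups in odd characteristic, and for products of certain Alternating and Symmetric groups in characteristic two. One argument, built on Raynaud's patching theorem and three explicit equations, treats all primes. In characteristic two it applies to all degrees at least five, which removes the earlier congruence conditions. It also shows that the class of groups satisfying the Purely Wild Inertia Conjecture is closed under direct products.
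\end{abstract}

\maketitle

\section{Introduction}
This article gives a short proof of the Generalized Purely Wild Inertia Conjecture for products of Alternating and Symmetric groups of degree at least five. In odd characteristic the statement is the main result of Das \cite{Das_prod}. In characteristic two it contains his result and settles the degrees $d \geq 5$ that he left open.

Fix an algebraically closed field $k$ of characteristic $p>0$. Serre \cite{Serre_AC} and Raynaud \cite{Raynaud} proved Abhyankar's prediction \cite{Abh_57} that a finite group is the Galois group of a connected \'{e}tale cover of $\mathbb{A}^1_k$ exactly when it is a \textit{quasi $p$-group}, that is, when its $p$-subgroups generate it. Abhyankar also predicted the inertia groups of these covers. Call a pair $(G, P)$ \textit{realizable} if some connected $G$-Galois cover of $\mathbb{P}^1$ is \'{e}tale over $\mathbb{A}^1$ and has $P$ as an inertia group above $\infty$. Write $\langle P^G \rangle$ for the normal closure of $P$ in $G$. For $p$-groups $P$, the prediction is the Purely Wild Inertia Conjecture.

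\begin{conj}[The PWIC, {\cite[Section 16]{Abh_01}}]\label{conj_PWIC}
For a $p$-subgroup $P$ of a quasi $p$-group $G$, realizability of $(G,P)$ is equivalent to the equality $\langle P^G \rangle = G$.
\end{conj}

The work of Raynaud and Harbater \cite{Raynaud}, \cite{Ha_93} settles the case of a Sylow subgroup $P$. Further cases are surveyed in \cite[Section 4]{survey}. Das proposed the following version with several branch points.

\begin{conj}[The GPWIC, {\cite[Conjecture 6.8]{Das}}]\label{conj_GPWIC}
Suppose that a finite group $G$ is generated by the conjugates of non-trivial $p$-subgroups $P_1, \ldots, P_r$. Given distinct closed points $x_1, \ldots, x_r \in \mathbb{P}^1$, some connected $G$-Galois cover of $\mathbb{P}^1$ is \'{e}tale outside these points and has $P_j$ as an inertia group above $x_j$ for every $j$.
\end{conj}

For odd $p$, Das and Kumar \cite{DK} proved the PWIC for products of Alternating groups whose degrees are equal to $p$ or prime to $p$, and Das \cite{Das} proved the GPWIC for the same groups. The paper \cite{Das_prod} adds the degrees divisible by $p$ (Theorem 3.3 and Corollary 3.4 there; see also Remark~\ref{rmk_third} below). For $p=2$ it treats products of groups $A_d$ with $4 \nmid d$ and $S_d$ with $d$ odd, where $d \geq 5$ (Corollary 3.17 there). We prove the following.

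\begin{theorem}[{Theorem \ref{thm_product}}]\label{thm_intro}
Let $p$ be any prime and let $G = G_1 \times \cdots \times G_n$. Suppose that for each $i$, either $G_i = A_{d_i}$ with $d_i \geq \max\{5,p\}$, or $p=2$ and $G_i = S_{d_i}$ with $d_i \geq 5$. Then the GPWIC holds for $G$.
\end{theorem}

In particular, the PWIC holds for all the groups $A_{rp}$ with $p$ odd (Corollary~\ref{cor_Arp}). The central case of the theorem is that of one factor and an inertia group of order $p$.

\begin{theorem}[{Theorem \ref{thm_order_p}}]
Let $d \geq 5$ and let $\tau \in S_d$ have order $p$. Then the pair $(\langle A_d, \tau \rangle, \langle \tau \rangle)$ is realizable.
\end{theorem}

The idea is as follows. By Raynaud's patching theorem, there is a largest subgroup $R \subset S_d$ for which $(R, \langle \tau \rangle)$ is realizable. Being canonical, $R$ is normalized by the group $E$ generated by the individual cycles of $\tau$. We study $RE$ in place of $R$. The gain is that $RE$ contains every group that is realizable for the restriction of $\tau$ to a union of its orbits, so we never have to look at more than three orbits at once. The equations
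\[
x = y^p - y^2, \qquad x = y^p - y^{-1}, \qquad x = y^{\ell p} - y^{\ell}
\]
then show that $RE$ is transitive and is generated by $3$-cycles or by transpositions. So $RE$ contains $A_d$, and hence so does its non-trivial normal subgroup $R$.

The tool that lets us restrict to a few orbits (Proposition~\ref{prop_factor}) also lets us restrict to one factor of a product. It gives the next statement as well, which is \cite[Remark 3.5(3)]{Das_prod} without the hypothesis that the groups are perfect.

\begin{proposition}[{Corollary \ref{cor_PWIC_product}}]
If the PWIC holds for two quasi $p$-groups, it holds for their direct product.
\end{proposition}

For comparison, the argument of \cite{Das_prod} for odd $p$ is an induction on $d/p$. It relies on the Inertia Conjecture for $A_p$ \cite{BP}, on the realization theorems of \cite{DK} for Alternating groups and for products, and on an extension of Pries's patching at a wildly ramified node \cite{Pries}, for which conductors have to be matched. Characteristic two needs a separate argument there. We use none of these results, nor Abhyankar's Conjecture for the affine line, and no conductor is computed. Besides standard facts, our one external input is \cite[Th\'{e}or\`{e}me 2.2.3]{Raynaud}. This is a statement about arbitrary finite groups, and \cite{DK} and \cite{Das_prod} use it too. We do not consider inertia groups with a tame part, which are the subject of \cite[Corollary 3.7]{Das_prod}.

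Several ingredients have earlier sources. The group $R$ is modelled on the group $G(S)$ of \cite{Raynaud}. Generating $A_d$ from small realizable subgroups is the method of \cite[Proposition 3.9]{Das_prod} for involutions with a fixed point, and this is the closest precedent for our proof. Proposition~\ref{prop_factor} is a form of Kumar's fibre product construction \cite[Corollary 4.6]{Kumar}, which is applied to products in \cite[Remark 3.5(3)]{Das_prod}. The use of trinomial equations and Kummer pullbacks is due to Abhyankar \cite{Abh_57}, \cite{Abh_92}. Lemma~\ref{lem_glue} is a standard case of Harbater's formal patching. Our contribution is the passage to $RE$, together with the use of the third equation for elements without fixed points.

\section{Notation, Conventions and Definitions}\label{sec_notation}
The following conventions are in force below.

\begin{enumerate}
\item The field $k$ is algebraically closed of characteristic $p>0$. A \textit{cover} of $\mathbb{P}^1$ is a finite, generically \'{e}tale morphism from a smooth projective curve.
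\item For a finite group $G$, the smallest normal subgroup of $p$-power index is denoted by $O^p(G)$.
\item For $\Omega \subset \{1, \ldots, d\}$, the groups $\Sym(\Omega)$ and $\Alt(\Omega)$ are regarded as subgroups of $S_d$ fixing every point outside $\Omega$.
\item We put $\Pi = \pi_1(\mathbb{A}^1_k)$ and write $\Gamma$ for the absolute Galois group of $k((x^{-1}))$. An embedding of separable closures gives a homomorphism $\iota \colon \Gamma \to \Pi$. Homomorphisms from $\Gamma$ or $\Pi$ are assumed to be continuous.
\end{enumerate}

In these terms, $(G,P)$ is realizable if and only if there is a surjection $\rho \colon \Pi \to G$ with $\rho\iota(\Gamma) = P$. We use five standard facts.

\begin{enumerate}
\item[(A)] \emph{If $(G,P)$ is realizable, then $G = \langle P^G \rangle$.} Indeed, the quotient of the cover by $\langle P^G \rangle$ is a connected \'{e}tale cover of $\mathbb{P}^1$.

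\item[(B)] \emph{If $G = \langle P^G \rangle$, then $G = O^p(G) P$.} Indeed, every proper subgroup of the $p$-group $G/O^p(G)$ lies in a proper normal subgroup.

\item[(C)] \emph{A transitive subgroup of $S_d$ generated by $3$-cycles is $A_d$, and one generated by transpositions is $S_d$.} Indeed, the supports of the generators form a connected family of sets. If two sets $\Omega, \Omega'$ of size at least $3$ meet, then $\Alt(\Omega)$ and $\Alt(\Omega')$ generate $\Alt(\Omega \cup \Omega')$. The same holds for Symmetric groups with no condition on the sizes.

\item[(D)] (Abhyankar's Lemma, \cite[X, Lemme 3.6]{SGA1}.) \emph{Let $L/k(x)$ be a finite Galois extension, unramified outside $\{0,\infty\}$. Let $m$ be the prime-to-$p$ part of its degree, and let $s^m = x$. Then $L(s)/k(s)$ is unramified outside $\{0, \infty\}$. Its inertia groups above these two points restrict isomorphically onto the Sylow $p$-subgroups of the corresponding inertia groups of $L/k(x)$.} Recall that the Sylow $p$-subgroup of an inertia group is normal in it.

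\item[(E)] (Harbater--Katz--Gabber; \cite{Ha_80}, \cite[Section 1.4]{Katz}, and \cite[II, Section 2.2]{Serre_GC} for freeness.) \emph{The map $\iota$ induces an isomorphism between the maximal pro-$p$ quotients of $\Gamma$ and $\Pi$, and these are free pro-$p$ groups.} Thus a homomorphism from $\Gamma$ to a finite $p$-group lifts through any surjection of finite $p$-groups, and it has the form $\psi\iota$ for a homomorphism $\psi$ from $\Pi$.
\end{enumerate}

\begin{definition}\label{def_R}
Let $P$ be a $p$-subgroup of a finite group $G$. We denote by $R_G(P)$ the group generated by $P$ and by all subgroups $H \subset G$ such that $(H,Q)$ is realizable for some $Q \subset P$.
\end{definition}

It is immediate from the definition that the normalizer of $P$ in $G$ normalizes $R_G(P)$, and that $R_{G'}(P) \subset R_G(P)$ whenever $P \subset G' \subset G$.

\section{The GPWIC for product groups}
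We begin with three statements about arbitrary finite groups. We then treat a single Alternating or Symmetric group, and finally a product. The prime $p$ is arbitrary throughout.

\subsection{Patching and Direct Factors}
The following theorem of Raynaud is also recalled in \cite[Section 3]{DK}.

\begin{theorem}[{\cite[Th\'{e}or\`{e}me 2.2.3]{Raynaud}}]\label{thm_Raynaud}
Let a finite group $K$ be generated by a $p$-subgroup $P$ and subgroups $H_1, \ldots, H_n$. Suppose that for each $i$ the pair $(H_i, Q_i)$ is realizable for some $Q_i \subset H_i \cap P$. Then $(K,P)$ is realizable.
\end{theorem}

In our notation, this says that \emph{the pair $(R_G(P), P)$ is always realizable}.

The next lemma is needed only when there are several branch points. It is well known (cf.\ \cite{Ha_93}, \cite[Theorem 4.7]{Das}), and we recall the proof.

\begin{lemma}\label{lem_glue}
Let a finite group $G$ be generated by subgroups $H_1, \ldots, H_r$, and suppose that each pair $(H_j, P_j)$ is realizable. Let $x_1, \ldots, x_r \in \mathbb{P}^1$ be distinct closed points. Then some connected $G$-Galois cover of $\mathbb{P}^1$ is \'{e}tale outside these points and has $P_j$ as an inertia group above $x_j$ for every $j$.
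\end{lemma}

\begin{proof}
We may assume that all $x_j$ lie in $k$. Choose a connected $H_j$-Galois cover $Y_j \to \mathbb{P}^1$, \'{e}tale outside $0$, with inertia group $P_j$ above $0$. Fix a point $y_j \in Y_j$ above $\infty$.

Let $T$ be the blow-up of $\mathbb{P}^1_{k[[t]]}$ at the points $x_1, \ldots, x_r$ of its closed fibre. The closed fibre of $T$ is reduced, and consists of the original line $L_0$ and exceptional lines $L_1, \ldots, L_r$. The function $z_j = (x - x_j)/t$ is a morphism $T \to \mathbb{P}^1_k$. It is an isomorphism on $L_j$, it sends the other lines to $\infty$, and its zero locus is the section $x = x_j$.

In the $t$-adic completion of $T$, let $U_j$ be the complement of the exceptional lines other than $L_j$. Let $U_0$ be the complement of all the exceptional lines, so that $U_i \cap U_j = U_0$ for $i \neq j$. Over $U_j$, take the pullback of $\Ind_{H_j}^G Y_j$ by $z_j$. Its restriction to $U_0$ is a $G$-torsor, trivialized by $y_j$. So these pullbacks glue. By Grothendieck's Existence Theorem, they come from a finite flat morphism $V \to T$ with a $G$-action. From the local description, $V \to T$ is a $G$-torsor outside the sections $x = x_j$. Above the $j$-th section, $V$ is smooth over $k[[t]]$ and the inertia groups are the conjugates of $P_j$.

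The closed fibre of $V$ is reduced, since it is flat and generically \'{e}tale over that of $T$. It consists of copies of $L_0$ indexed by $g \in G$, and of copies of the $Y_j$, which join the lines indexed by $g$ and $gh$ for $h \in H_j$. As the $H_j$ generate $G$, this fibre is connected. By semicontinuity of $h^0(\mathcal{O})$, the generic fibre is geometrically connected. It is therefore a cover of the required kind over $k((t))$. Spread it out, together with its ramification points, over a finitely generated $k$-subalgebra of $k((t))$. The fibre at a general closed point is the required cover over $k$.
\end{proof}

The following proposition allows us to disregard a direct factor of the ambient group.

\begin{proposition}\label{prop_factor}
Let $P$ be a $p$-subgroup of a finite group $G_1 \times G_2$, with projections $P_1$ and $P_2$. Let $H \subset G_1$, and suppose that $(H,Q)$ is realizable for some $Q \subset P_1$. Then
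\[
O^p(H) \times \{1\} \subset R_{G_1 \times G_2}(P).
\]
\end{proposition}

\begin{proof}
Choose a surjection $\rho \colon \Pi \to H$ with $\rho\iota(\Gamma) = Q$. By (E), the map $\rho\iota \colon \Gamma \to P_1$ lifts to a homomorphism $(\rho\iota, \chi) \colon \Gamma \to P$, and $\chi = \psi\iota$ for some $\psi \colon \Pi \to P_2$. The homomorphism $(\rho, \psi) \colon \Pi \to G_1 \times G_2$ sends $\iota(\Gamma)$ into $P$, so its image lies in $R_{G_1 \times G_2}(P)$. This image contains $\rho(\ker \psi) \times \{1\}$, and $\rho(\ker\psi)$ is a normal subgroup of $p$-power index in $H$.
\end{proof}

\begin{corollary}\label{cor_PWIC_product}
If the PWIC holds for the quasi $p$-groups $G_1$ and $G_2$, it holds for $G = G_1 \times G_2$.
\end{corollary}

\begin{proof}
Let $P$ be a $p$-subgroup with $\langle P^G \rangle = G$. Its projections satisfy $\langle P_i^{G_i} \rangle = G_i$, so both pairs $(G_i, P_i)$ are realizable. By Proposition~\ref{prop_factor}, $R_G(P)$ contains $O^p(G_1) \times O^p(G_2) = O^p(G)$. Hence $R_G(P) = G$ by (B), and Theorem~\ref{thm_Raynaud} applies.
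\end{proof}

\subsection{Single Factor Case}
We first record what the three equations give. In the last two cases there is no need to identify the Galois group.

\begin{lemma}\label{lem_equations}
Let $\sigma \in S_e$ have order $p$, and suppose that one of the following holds.
\begin{enumerate}
\item $e = p$ and $p$ is odd.
\item $e = p+1$.
\item $e = \ell p$ with $p \nmid \ell$, and $\sigma$ has no fixed point.
\end{enumerate}
Then $(H, \langle \sigma \rangle)$ is realizable for some transitive subgroup $H \subset S_e$. In case (1) we may take $H = A_p$.
\end{lemma}

\begin{proof}
In the respective cases, consider the following rational function $f(y)$ of degree $e$.
\[
\begin{array}{c|ccc}
 & (1) & (2) & (3) \\ \hline
f & y^p - y^2 & y^p - y^{-1} & y^{\ell p} - y^{\ell} \\
f' & -2y & y^{-2} & -\ell y^{\ell - 1}
\end{array}
\]
The derivative shows that the cover $x = f(y)$ is \'{e}tale over $x \neq 0, \infty$. Above $x=0$, the only possible ramification point is $y=0$, with index $2$ in case (1) and index $\ell$ in case (3). So the Galois closure $L$ of $k(y)/k(x)$ is unramified outside $\{0,\infty\}$ and is tame above $0$. Let $D \subset S_e$ be its Galois group.

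We have $p^2 \nmid |D|$. In cases (1) and (2), this holds because $p^2 \nmid e!$. In case (3), put $w = y^\ell$, so that $w^p - w = x$. Then $L$ is obtained from $k(w)$ by adjoining $\ell$-th roots of the elements $w + a$, $a \in \mathbb{F}_p$. Hence $|D|$ divides $p\ell^p$.

Let $I$ be an inertia group above $\infty$ and let $W$ be its Sylow $p$-subgroup. The order of the pole of $f$ at $y = \infty$ is divisible by $p$, so $|W| = p$. In cases (1) and (2), all elements of order $p$ in $S_e$ are conjugate. In case (3), $I$ is transitive because $f$ is a polynomial, so its non-trivial normal subgroup $W$ has no fixed point. In every case, we can therefore number the conjugates of $y$ so that $W = \langle \sigma \rangle$.

Put $m = |D|/p$, $s^m = x$ and $H = \Gal(L(s)/k(s))$. Then $H$ is a normal subgroup of $D$ with cyclic quotient, and $(H, \langle \sigma \rangle)$ is realizable by (D). Since $f$ has a simple zero at $y=1$, Eisenstein's criterion gives $[k(y,s) : k(y)] = m$. Hence $[k(y,s) : k(s)] = e$, which means that $H$ is transitive.

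In case (1), an inertia group above $0$ is generated by a transposition. As $D$ also contains a $p$-cycle, $D = S_p$. So $H \supset A_p$. By (A), $H$ is generated by $p$-cycles, and thus $H = A_p$.
\end{proof}

\begin{theorem}\label{thm_order_p}
Let $d \geq 5$ and let $\tau \in S_d$ have order $p$. Then the pair $(\langle A_d, \tau \rangle, \langle \tau \rangle)$ is realizable.
\end{theorem}

\begin{proof}
Put $R = R_{S_d}(\langle \tau \rangle)$. By Theorem~\ref{thm_Raynaud}, the pair $(R, \langle \tau \rangle)$ is realizable. By (A), $R$ is generated by the $R$-conjugates of $\tau$, so $R \subset \langle A_d, \tau \rangle$. It remains to prove that $R \supset A_d$.

Write $\tau = \tau_1 \cdots \tau_u$ as a product of $p$-cycles with disjoint supports $\Delta_1, \ldots, \Delta_u$. The group $E = \langle \tau_1, \ldots, \tau_u \rangle$ centralizes $\tau$, and so it normalizes $R$. Thus
\[
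M = RE
\]
is a group containing $R$ as a normal subgroup, and it is generated by the $M$-conjugates of the $\tau_i$.

\underline{Step 1:} \emph{Let $\sigma$ be the restriction of $\tau$ to a $\tau$-stable set $\Omega$. If $H \subset \Sym(\Omega)$ and $(H, \langle \sigma \rangle)$ is realizable, then $H \subset M$.}

Let $\Omega'$ be the complement of $\Omega$. Proposition~\ref{prop_factor}, applied to $\langle \tau \rangle \subset \Sym(\Omega) \times \Sym(\Omega')$, gives $O^p(H) \subset R$. We also have $\sigma \in E$, and $H = O^p(H) \langle \sigma \rangle$ by (A) and (B).

\underline{Step 2:} \emph{The group $M$ is transitive.}

Suppose first that $\tau$ has a fixed point. By Step 1 and Lemma~\ref{lem_equations}(2), the set $\Delta_i \cup \{b\}$ lies in one $M$-orbit for every $i$ and every fixed point $b$. So $M$ is transitive.

Now suppose that $d = up$. If $u = 1$, then $\langle \tau \rangle$ is already transitive. Otherwise, put $\ell = 2$ if $p$ is odd and $\ell = 3$ if $p = 2$. Since $d \geq 5$, we have $u \geq \ell$. By Step 1 and Lemma~\ref{lem_equations}(3), the union of any $\ell$ of the sets $\Delta_i$ lies in one $M$-orbit. So $M$ is again transitive.

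\underline{Step 3:} \emph{The group $R$ contains $A_d$.}

If $p = 2$, then $M$ is generated by transpositions. If $p$ is odd, Step 1 and Lemma~\ref{lem_equations}(1) give $\tau_i \in \Alt(\Delta_i) \subset M$. Then $M$ is generated by the $M$-conjugates of the groups $\Alt(\Delta_i)$, and hence by $3$-cycles. By (C), $M$ is $S_d$ or $A_d$. Since $d \geq 5$, the non-trivial normal subgroup $R$ of $M$ contains $A_d$.
\end{proof}

\begin{corollary}\label{cor_Arp}
For every odd prime $p$ and every $r \geq 1$, the group $A_{rp}$ satisfies the PWIC.
\end{corollary}

\begin{proof}
The group $A_3$ is realized by $y^3 - y = x$. For $rp \geq 5$, let $P \subset A_{rp}$ be a non-trivial $p$-subgroup. Apply Theorem~\ref{thm_order_p} to an element of order $p$ in $P$, and then apply Theorem~\ref{thm_Raynaud}.
\end{proof}

\begin{remark}\label{rmk_third}
For $p=2$, the third equation gives the pairs left open in \cite[Remark 3.13]{Das_prod}, the first of which is $(A_8, \langle (1,2)(3,4)(5,6)(7,8) \rangle)$. For odd $p$, it also supplies a step that is missing in the arXiv version of \cite[Theorem 3.3]{Das_prod}. The induction there asserts that $A_{(r-1)p} \times A_p$ and an involution exchanging two cycles of $\tau$ generate $S_{rp}$. When $r = 2$, they generate only $A_p \wr \mathbb{Z}/2$. By contrast, the group in Lemma~\ref{lem_equations}(3) with $\ell = 2$ is transitive and has no subgroup of index two, so it does not preserve the partition $\{\Delta_1, \Delta_2\}$.
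\end{remark}

\subsection{Product Case}
A second application of Proposition~\ref{prop_factor} gives the main result.

\begin{theorem}\label{thm_product}
Let $G = G_1 \times \cdots \times G_n$. Suppose that for each $i$, either $G_i = A_{d_i}$ with $d_i \geq \max\{5,p\}$, or $p=2$ and $G_i = S_{d_i}$ with $d_i \geq 5$. Then the GPWIC holds for $G$.
\end{theorem}

\begin{proof}
Let $P_1, \ldots, P_r$ be $p$-subgroups whose conjugates generate $G$. Put $R_j = R_G(P_j)$ and $K = \langle R_1, \ldots, R_r \rangle$. Each pair $(R_j, P_j)$ is realizable by Theorem~\ref{thm_Raynaud}. By Lemma~\ref{lem_glue}, it suffices to show that $K = G$.

Fix $i$. Some $P_j$ has a non-trivial projection to $G_i$, and this projection contains an element $\tau$ of order $p$. Put $H = \langle A_{d_i}, \tau \rangle \subset G_i$. By Theorem~\ref{thm_order_p}, the pair $(H, \langle \tau \rangle)$ is realizable. Proposition~\ref{prop_factor} then gives $A_{d_i} = O^p(H) \subset R_j$.

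Thus $K$ contains $A_{d_1} \times \cdots \times A_{d_n}$, the commutator subgroup of $G$. So $K$ is normal in $G$. Since it contains every $P_j$, it equals $G$.
\end{proof}

\end{document}
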